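\documentclass{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{discussion}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\kos}[2]{#1/\!\!/#2}
\newcommand{\Db}{\mathrm{D}_b}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
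\DeclareMathOperator{\RHom}{RHom}

\title{Level inequalities without enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Level, generation time, biexact functor, Koszul object, Verdier structure}
\subjclass[2020]{18G80}

\begin{document}

\begin{abstract}
We bound level, or generation time, in arbitrary triangulated categories. Letz and Stephan showed that a biexact functor with a strong Verdier structure takes objects of levels $m$ and $n$ to an object of level at most $m+n-1$. We prove the same bound for every biexact functor when $\min(m,n)\leq4$. In all other cases we prove it up to an error of $\lfloor(\min(m,n)-3)/2\rfloor$. We also show that forming the Koszul object of any central element raises level by at most one.
\end{abstract}

\maketitle

\section{Introduction}

The level of an object $Y$ with respect to an object $X$ counts the layers needed to assemble $Y$ from suspensions of $X$, with retracts allowed at no cost. It originates in \cite{BVdB}, was named in \cite{ABIM}, and is the invariant behind Rouquier dimension. Estimates that use only its subadditivity along exact triangles tend to be multiplicative. They give the bound $mn$ for the value of a biexact functor on objects of levels $m$ and $n$, and the bound $2^c$ for a Koszul object on $c$ elements.

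Letz and Stephan \cite{LS} replaced these by the optimal bounds $m+n-1$ and $c+1$, extending a result of Avramov, Iyengar and Neeman on perfect complexes \cite[Lemma~2.4]{AIN}. Their theorem for biexact functors \cite[Theorem~3.6]{LS} assumes a strong Verdier structure, a compatibility condition that goes back to May \cite{May} and Keller and Neeman \cite{KN}. They verify it for functors induced by biexact functors of stable cofibration categories. The condition can fail even for derived categories of finite dimensional algebras (Example~\ref{ex:twist}), and some triangulated categories have no model at all \cite{MSS}. To our knowledge, $mn$ was the only bound available in general. We show that a linear bound requires no hypothesis.

\begin{introthm}\label{thmA}
Let $\sF\colon\cat S\times\cat T\to\cat U$ be any biexact functor of triangulated categories. Suppose that $m=\level^X_{\cat S}(Y)$ and $n=\level^{X'}_{\cat T}(Y')$ are finite and positive. Then
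\[
\level_{\cat U}^{\sF(X,X')}(\sF(Y,Y'))\leq m+n-1+\max\left\{0,\left\lfloor\frac{\min(m,n)-3}{2}\right\rfloor\right\}.
\]
In particular, the level is at most $m+n-1$ when $\min(m,n)\leq4$. It is at most $m+n-1$ for all $m$ and $n$ if $\sF$ admits a Verdier structure, strong or not.
\end{introthm}

This combines Theorems~\ref{general} and~\ref{partial}; the latter uses only part of a Verdier structure. No bound below $m+n-1$ is possible (Example~\ref{ex:sharp}). So the unconditional inequality is optimal for $\min(m,n)\leq4$, and it is always within a factor $5/4$ of optimal. We have not been able to decide whether the error term is needed. The first open case is $m=n=5$, where the best general bound is either $9$ or $10$.

The proof in \cite{LS} filters $\sF(Y,Y')$ by iterated homotopy pushouts along antidiagonals, and the Verdier structure identifies the layers. We instead lift the identity of $\sF(Y,Y')$ through an auxiliary tower, to which we attach a cell whenever an obstruction appears. This is a finite version of the Adams resolutions for projective classes \cite{Ch}. The new ingredient is Lemma~\ref{interleave}: for an object of level two, the antidiagonal filtration can be built from the octahedral axiom alone. We then work through the layers of $Y$ two at a time.

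For Koszul objects the same method removes all hypotheses.

\begin{introthm}\label{thmB}
Let $\cat T$ be any triangulated category and let $\alpha_1,\dots,\alpha_c$ be any homogeneous elements of its graded center. Then for all $X,Y\in\cat T$,
\[
\level_{\cat T}^X(\kos{Y}{(\alpha_1,\dots,\alpha_c)})\leq\level_{\cat T}^X(Y)+c.
\]
\end{introthm}

In \cite[Theorem~4.10]{LS} each $\alpha_i$ has to be induced by an action of a monoidal triangulated category admitting a strong Verdier structure. We deduce Theorem~\ref{thmB} from Theorem~\ref{natural}, which treats the cone of any natural transformation between exact functors. The bound is attained for regular sequences; see Corollary~\ref{regular}.

\section{Towers and lifts}\label{sec:towers}

Throughout this section $\cat U$ is a triangulated category and $G$ is a fixed object. For an exact triangle $M'\to M\to M''\to\Sigma M'$ we call the induced morphism $\Sigma^{-1}M''\to M'$ the \emph{attaching morphism}. Its sign will never matter.

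\begin{discussion}
Let $\thick^1(G)$ be the closure of $G$ under suspension, desuspension, finite coproducts and retracts. We call its objects \emph{cells}. A \emph{tower}, or \emph{$G$-tower}, is a sequence
\[
0=W_0\to W_1\to W_2\to\cdots
\]
in which the cone of each morphism is a cell. The \emph{level} $\level(M)=\level^G_{\cat U}(M)$ is the least $k$ such that $M$ is a retract of $W_k$ for some tower $W$, and is infinite if there is no such $k$. This agrees with the usual definition because retracts can be postponed to the last step; see \cite[2.2]{BVdB} and \cite[3.5]{LS}. The tower may be taken to be constant from $W_k$ on.
\end{discussion}

We need the following standard observation.

\begin{lemma}\label{weakpushout}
Consider a morphism of exact triangles
\begin{equation}\label{square}
\begin{tikzcd}
A\ar[r,"a"]\ar[d,"b"']&D\ar[r,"d"]\ar[d,"y"]&Q\ar[r,"h"]\ar[d,equal]&\Sigma A\ar[d,"\Sigma b"]\\
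B\ar[r,"x"]&P\ar[r,"q"]&Q\ar[r]&\Sigma B.
\end{tikzcd}
\end{equation}
\begin{enumerate}
\item If $u\colon B\to T$ and $v\colon D\to T$ satisfy $ub=va$, then there is a morphism $w\colon P\to T$ with $wx=u$ and $wy=v$.
\item If $\varepsilon\colon P\to T$ satisfies $\varepsilon x=0$ and $\varepsilon y=0$, then $\varepsilon$ factors through $hq$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $ub\,\Sigma^{-1}h=va\,\Sigma^{-1}h=0$, we can write $u=w_0x$. Then $(w_0y-v)a=0$, so $w_0y-v=sd=sqy$ for some $s$. Take $w=w_0-sq$.

(2) Write $\varepsilon=sq$. Then $sd=\varepsilon y=0$, so $s$ factors through $h$.
\end{proof}

\begin{discussion}
Fix $Z\in\cat U$. A \emph{tower over $Z$} is a tower $W$ with compatible morphisms $p\colon W_k\to Z$. A morphism $w\colon M\to W_k$ is said to be \emph{in stage $k$}. It induces a morphism in every later stage, denoted by the same letter. An equation holds \emph{in stage $l$} if it holds after mapping to $W_l$.

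We call $w$ a \emph{lift} of $\varphi\colon M\to Z$ if $pw=\varphi$, and we call it \emph{null} if $pw=0$. If $\id_Z$ has a lift in stage $k$, then $\level(Z)\leq k$.

A \emph{refinement} of $W$ is a tower $W'$ over $Z$ with a morphism of sequences $W\to W'$ over $Z$. Passing to a refinement preserves lifts, null morphisms, and equations in any given stage. From now on, \emph{all assertions about a tower over $Z$ are meant to hold after passing to a refinement}. Each proof below refines the tower only finitely often.
\end{discussion}

\begin{lemma}\label{refine}
Let $W$ be a tower over $Z$.
\begin{enumerate}
\item If $\level(M)\leq k$, then any $\varphi\colon M\to Z$ has a lift in stage $k$.
\item A null morphism $\gamma\colon C\to W_k$ from a cell is zero in stage $k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $V$ be a tower, constant from $V_k$ on, such that $M$ is a retract of $V_k$. It becomes a tower over $Z$ through $V_k\to M\to Z$. The refinement $W\oplus V$ has the required lift.

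(2) Set $W'_l=W_l$ for $l\leq k$ and $W'_l=\cone(\gamma\colon C\to W_l)$ for $l>k$. For $l>k$, the octahedral axiom for $C\to W_l\to W_{l+1}$ gives a morphism of exact triangles
\[
\begin{tikzcd}
W_l\ar[r]\ar[d]&W'_l\ar[r]\ar[d]&\Sigma C\ar[r]\ar[d,equal]&\Sigma W_l\ar[d]\\
W_{l+1}\ar[r]&W'_{l+1}\ar[r]&\Sigma C\ar[r]&\Sigma W_{l+1}
\end{tikzcd}
\]
in which the first two vertical morphisms have isomorphic cones. Let $W'_k\to W'_{k+1}$ be the composite $W_k\to W_{k+1}\to W'_{k+1}$. By the octahedral axiom, its cone is an extension of $\Sigma C$ by $\cone(W_k\to W_{k+1})$ with attaching morphism
\[
C\xrightarrow{\gamma}W_k\to W_{k+1}\to\cone(W_k\to W_{k+1}).
\]
This is zero, so the cone is a cell and $W'$ is a tower. As $\gamma$ is null, $W_{k+1}\to Z$ extends to $W'_{k+1}$. Lemma~\ref{weakpushout}(1) now provides compatible morphisms $W'_l\to Z$ inductively. Thus $W'$ is a refinement, and $\gamma$ is zero in $W'_{k+1}$.
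\end{proof}

\begin{lemma}\label{extend}
Let $M'\xrightarrow{f}M\xrightarrow{g}M''\to\Sigma M'$ be an exact triangle with attaching morphism $\partial$, and let $\varphi\colon M\to Z$ be a morphism.
\begin{enumerate}
\item Suppose $\level(M'')\leq k$. Any lift $w'$ of $\varphi f$ in stage $k$ with $w'\partial=0$ extends to a lift of $\varphi$ in stage $k$.
\item Suppose $\level(M')\leq k$. Any null morphism $\gamma\colon M\to W_k$ with $\gamma f=0$ has the form $\gamma''g$ with $\gamma''$ null.
\item Suppose $M''$ is a cell. Any lift $w'$ of $\varphi f$ in stage $k$ extends to a lift of $\varphi$ in stage $k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $w_0$ with $w_0f=w'$. Then $pw_0-\varphi=\psi g$ for some $\psi\colon M''\to Z$. By Lemma~\ref{refine}(1), $\psi$ has a lift $\tilde\psi$ in stage $k$. Take $w_0-\tilde\psi g$.

(2) Apply (1) to the rotated triangle and the zero morphism $M''\to Z$.

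(3) The morphism $w'\partial$ is null, so it is zero in stage $k+1$ by Lemma~\ref{refine}(2). Now apply (1).
\end{proof}

\begin{lemma}\label{glue}
In the situation of \eqref{square}, suppose $\level(A)\leq k$ and let $\varphi\colon P\to Z$ be a morphism. Let $u$ and $v$ be lifts of $\varphi x$ and $\varphi y$ in stage $k$ with $ub=va$. Then $\varphi$ has a lift $w$ in stage $k$ with $wx=u$ and $wy=v$.
\end{lemma}
\begin{proof}
By Lemma~\ref{weakpushout} there is a morphism $w_0$ extending $u$ and $v$, and $pw_0-\varphi=\psi hq$ for some $\psi\colon\Sigma A\to Z$. Let $\tilde\psi$ be a lift of $\psi$ in stage $k$. Since $hqx=0$ and $hqy=0$, we can take $w=w_0-\tilde\psi hq$.
\end{proof}

Let $e\geq0$ and let $0=M_0\to M_1\to\dots\to M_n$ be a sequence of morphisms. A \emph{family of shift $e$} consists of morphisms $w_j\colon M_j\to W_{j+e}$ such that $w_j$ restricts to $w_{j-1}$ in stage $j+e$.

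\begin{lemma}\label{family}
Let $V$ be a tower and let $\omega_j\colon V_j\to W_{j+e}$, for $0\leq j\leq n$, be a family of shift $e$ consisting of null morphisms. Then each $\omega_j$ is zero in stage $j+e+1$.
\end{lemma}
\begin{proof}
The case $j=0$ is trivial. By induction, $\omega_j$ vanishes on $V_{j-1}$ in stage $j+e$. By Lemma~\ref{extend}(2) it factors through a null morphism from the cell $\cone(V_{j-1}\to V_j)$ to $W_{j+e}$. Now use Lemma~\ref{refine}(2).
\end{proof}

\section{Level under biexact functors}

\begin{discussion}\label{setup}
Let $\sF\colon\cat S\times\cat T\to\cat U$ be biexact in the sense of \cite[3.1]{LS}. All we use is that $\sF$ is exact in each variable, and that the isomorphisms
\[
\theta\colon\sF(\Sigma-,-)\to\Sigma\sF(-,-)\quad\text{and}\quad\zeta\colon\sF(-,\Sigma-)\to\Sigma\sF(-,-)
\]
are natural in both variables.

Fix $X\in\cat S$ and $X'\in\cat T$. We apply Section~\ref{sec:towers} with $G=\sF(X,X')$. Fix also an $X'$-tower $Y'_\bullet$ in $\cat T$ with cones $X'_j=\cone(Y'_{j-1}\to Y'_j)$, and set
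\[
\sF_j=\sF(-,Y'_j)\quad\text{and}\quad\sC_j=\sF(-,X'_j).
\]
These are exact functors $\cat S\to\cat U$. They form exact triangles
\[
\Sigma^{-1}\sC_j(A)\xrightarrow{d}\sF_{j-1}(A)\xrightarrow{t}\sF_j(A)\xrightarrow{\pi}\sC_j(A)
\]
that are natural in $A$, and $t$ commutes with $\theta$. If $A\in\thick^1(X)$, then each $\sC_j(A)$ is a cell and $\sF_\bullet(A)$ is a tower. The image of a morphism of $\cat S$ under $\sF_j$ is denoted by the same letter as the morphism.
\end{discussion}

\subsection{Objects with two layers}\label{twolayers}
In the next three lemmas we fix an exact triangle
\[
B_1\xrightarrow{u}B\xrightarrow{v}B_2\to\Sigma B_1\qquad\text{with }B_1,B_2\in\thick^1(X).
\]
For $j\geq1$ we set
\[
\kappa_j=ud\colon\Sigma^{-1}\sC_j(B_1)\to\sF_{j-1}(B_1)\to\sF_{j-1}(B).
\]

\begin{lemma}\label{interleave}
There are a tower $V$ and, for $j\geq1$, exact triangles
\begin{gather}
V_j\xrightarrow{r}\sF_j(B)\xrightarrow{\pi v}\sC_j(B_2)\to\Sigma V_j,\label{tri:r}\\
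\Sigma^{-1}\sC_j(B_1)\xrightarrow{\pm\kappa_j}\sF_{j-1}(B)\xrightarrow{s}V_j\to\sC_j(B_1)\label{tri:s}
\end{gather}
such that $rs=t$ and the structure morphism $V_j\to V_{j+1}$ is $sr$. Moreover, $\kappa_{j+1}$ factors through $r\colon V_j\to\sF_j(B)$, and $\level(\sF_j(B))\leq j+1$.
\end{lemma}
\begin{proof}
Set $V_0=0$ and define $V_j$ by \eqref{tri:r}. By naturality, $\pi v$ is also the composite $\sF_j(B)\to\sC_j(B)\to\sC_j(B_2)$. The octahedral axiom for this composite gives an exact triangle $\sF_{j-1}(B)\xrightarrow{s}V_j\to\sC_j(B_1)$ with $rs=t$. Up to sign, its attaching morphism is
\[
\Sigma^{-1}\sC_j(B_1)\to\Sigma^{-1}\sC_j(B)\xrightarrow{d}\sF_{j-1}(B),
\]
which is $\kappa_j$ by the naturality of $d$. This gives \eqref{tri:s}. In particular, $V_1\cong\sC_1(B_1)$ is a cell.

Since $vu=0$, we have $\pi v\kappa_{j+1}=0$, so $\kappa_{j+1}$ factors through $r$. By the octahedral axiom, the cone of $sr\colon V_j\to V_{j+1}$ is an extension of $\sC_{j+1}(B_1)$ by $\sC_j(B_2)$ with attaching morphism $\pm\pi v\kappa_{j+1}=0$. So this cone is the cell $\sC_j(B_2)\oplus\sC_{j+1}(B_1)$, and $V$ is a tower. The level bound follows from \eqref{tri:r}.
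\end{proof}

\begin{lemma}\label{obstruction}
Let $\omega_j\colon\Sigma^{-1}\sF_j(B)\to W_{j+e}$ be a family of shift $e$ consisting of null morphisms. Then there are null morphisms $\eta_j\colon\Sigma^{-1}\sF_j(B_2)\to W_{j+e+1}$ such that $\omega_j=\eta_j\,\Sigma^{-1}v$ in stage $j+e+1$, and $\eta_j=0$ in stage $j+e+2$.
\end{lemma}
\begin{proof}
Since $r(sr)=tr$, the morphisms $\omega_j\Sigma^{-1}r$ form a family of shift $e$ on the tower $\Sigma^{-1}V$. By Lemma~\ref{family}, $\omega_j\Sigma^{-1}r$ is zero in stage $j+e+1$. Lemma~\ref{extend}(2) and \eqref{tri:r} give a null morphism $\gamma_j\colon\Sigma^{-1}\sC_j(B_2)\to W_{j+e+1}$ with $\omega_j=\gamma_j\Sigma^{-1}(\pi v)$. Take $\eta_j=\gamma_j\Sigma^{-1}\pi$ and apply Lemma~\ref{refine}(2) to $\gamma_j$.
\end{proof}

The cone of $t\colon\sF_{j-1}(B)\to\sF_j(B)$ has two layers. Nevertheless, under a condition that reproduces itself, lifts extend along $t$ at the cost of a single stage.

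\begin{lemma}\label{onestep}
Let $\varphi\colon\sF_j(B)\to Z$ be a morphism, and let $w$ be a lift of $\varphi t$ in stage $k\geq1$ with $w\kappa_j=0$. Then $w$ extends to a lift $w'$ of $\varphi$ in stage $k+1$. If $\varphi\kappa_{j+1}=0$, then $w'\kappa_{j+1}=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{extend}(1) and \eqref{tri:s}, $w$ extends to a lift $w_V$ of $\varphi r$ in stage $k$. By Lemma~\ref{extend}(3) and \eqref{tri:r}, $w_V$ extends to a lift $w'$ of $\varphi$ in stage $k+1$.

Write $\kappa_{j+1}=r\kappa'$. If $\varphi\kappa_{j+1}=0$, then $w_V\kappa'$ is a null morphism from a cell to $W_k$. Hence $w'\kappa_{j+1}=w_V\kappa'$ is zero in stage $k+1$.
\end{proof}

\subsection{The inequality in general}
The induction requires more than a bound on level.

\begin{definition}
An object $A\in\cat S$ is \emph{$e$-liftable} if the following holds for every $n$, every morphism $\varphi\colon\sF_n(A)\to Z$ and every tower over $Z$. After refinement, the restrictions of $\varphi$ to $\sF_j(A)$, for $0\leq j\leq n$, have lifts that form a family of shift $e$.
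\end{definition}

Taking $\varphi$ to be an identity shows that $\level(\sF_n(A))\leq n+e$ for all $n$ when $A$ is $e$-liftable.

\begin{lemma}\label{base}
Objects of $\thick^1(X)$ are $0$-liftable. An object $B$ as in \ref{twolayers} is $1$-liftable.
\end{lemma}
\begin{proof}
The first claim follows by repeated use of Lemma~\ref{extend}(3). For the second, start with the zero morphism $\sF_0(B)\to W_1$ and apply Lemma~\ref{onestep} repeatedly. This is possible because $t\kappa_{j+1}=0$, so that the restriction of $\varphi$ to $\sF_j(B)$ annihilates $\kappa_{j+1}$ for $j<n$.
\end{proof}

\begin{proposition}\label{twostep}
Let $A\xrightarrow{f_1}A'\xrightarrow{f_2}A''$ be morphisms in $\cat S$ whose cones $B_1$ and $B_2$ lie in $\thick^1(X)$. If $A$ is $e$-liftable, then
\begin{enumerate}
\item $\level(\sF_n(A''))\leq n+e+2$ for all $n$, and
\item $A''$ is $(e+3)$-liftable.
\end{enumerate}
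\end{proposition}
\begin{proof}
Let $B=\cone(f_2f_1)$. The octahedral axiom gives an exact triangle $B_1\xrightarrow{u}B\xrightarrow{v}B_2\to\Sigma B_1$ as in \ref{twolayers}. Applying $\sF_j$ to the octahedron yields exact triangles
\begin{gather*}
\Sigma^{-1}\sF_j(B_1)\xrightarrow{\partial_1}\sF_j(A)\xrightarrow{f_1}\sF_j(A')\xrightarrow{g_1}\sF_j(B_1),\\
\Sigma^{-1}\sF_j(B_2)\xrightarrow{\partial_2}\sF_j(A')\xrightarrow{f_2}\sF_j(A'')\xrightarrow{vg}\sF_j(B_2),\\
\Sigma^{-1}\sF_j(B)\xrightarrow{\partial}\sF_j(A)\xrightarrow{f_2f_1}\sF_j(A'')\xrightarrow{g}\sF_j(B),\\
\Sigma^{-1}\sF_j(B_2)\xrightarrow{g_1\partial_2}\sF_j(B_1)\xrightarrow{u}\sF_j(B)\xrightarrow{v}\sF_j(B_2).
\end{gather*}
All of these morphisms commute with $t$, and
\[
gf_2=ug_1,\qquad\partial\,\Sigma^{-1}u=\partial_1,\qquad\partial_2\,\Sigma^{-1}v=f_1\partial.
\]

Fix $\varphi\colon\sF_n(A'')\to Z$ and a tower over $Z$. By a lift on $\sF_j(A)$, $\sF_j(A')$ or $\sF_j(A'')$ we mean a lift of the restriction of $\varphi$. By assumption there is a family of lifts $a_j$ on $\sF_j(A)$ of shift $e$. Throughout, $k$ stands for $j+e$.

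\smallskip
\emph{Step 1. Each $a_j$ extends to a lift $a'_j$ on $\sF_j(A')$ in stage $k+1$ that extends further to a lift $a''_j$ on $\sF_j(A'')$ in stage $k+2$.}

The morphisms $\omega_j=a_j\partial$ are null and form a family of shift $e$. Choose $\eta_j$ as in Lemma~\ref{obstruction}. In stage $k+1$ we have $a_j\partial_1=\eta_j\Sigma^{-1}(vu)=0$. Since $\level(\sF_j(B_1))\leq j$, Lemma~\ref{extend}(1) extends $a_j$ to a lift $b_j$ on $\sF_j(A')$ in stage $k+1$.

The morphism $b_j\partial_2-\eta_j$ is null, and in stage $k+1$ it satisfies
\[
(b_j\partial_2-\eta_j)\Sigma^{-1}v=b_jf_1\partial-\omega_j=0.
\]
We have $\level(\sF_j(B))\leq j+1\leq k+1$ by Lemma~\ref{interleave}. So Lemma~\ref{extend}(2) gives a null morphism $\rho_j\colon\sF_j(B_1)\to W_{k+1}$ with $b_j\partial_2-\eta_j=\rho_jg_1\partial_2$. Set $a'_j=b_j-\rho_jg_1$. This is again a lift extending $a_j$, and $a'_j\partial_2=\eta_j$ is zero in stage $k+2$. Since $\level(\sF_j(B_2))\leq j$, Lemma~\ref{extend}(1) provides $a''_j$.

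Taking $\varphi$ to be the identity and $j=n$ proves (1). Applied to $A=A\to A'$, part (1) also gives
\begin{equation}\label{levelA}
\level(\sF_{j-1}(A'))\leq k+1.
\end{equation}

\smallskip
\emph{Step 2. For $1\leq j\leq n$ there is a null morphism $\delta_j\colon\sF_{j-1}(B)\to W_{k+2}$ with $a''_jt-a''_{j-1}=\delta_jg$ and $\delta_j\kappa_j=0$.}

In stage $k+1$ the null morphism $a'_jt-a'_{j-1}$ vanishes on $\sF_{j-1}(A)$, an object of level at most $k-1$. By Lemma~\ref{extend}(2) it equals $\varepsilon_jg_1$ for a null morphism $\varepsilon_j\colon\sF_{j-1}(B_1)\to W_{k+1}$.

The square $gf_2=ug_1$ is part of a morphism of exact triangles as in \eqref{square}, with $Q=\sF_{j-1}(B_2)$. In stage $k+2$, the null morphisms $\varepsilon_j$ and $a''_jt-a''_{j-1}$ agree on $\sF_{j-1}(A')$. By \eqref{levelA} we can apply Lemma~\ref{glue} to the zero morphism $\sF_{j-1}(B)\to Z$. We obtain a null morphism $\delta_j$ in stage $k+2$ with
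\[
\delta_ju=\varepsilon_j\quad\text{and}\quad\delta_jg=a''_jt-a''_{j-1}.
\]
Now $\varepsilon_jd$ is a null morphism from the cell $\Sigma^{-1}\sC_j(B_1)$ to $W_{k+1}$. Hence $\delta_j\kappa_j=\varepsilon_jd$ is zero in stage $k+2$.

\smallskip
\emph{Step 3. Correcting the lifts.}

We construct null morphisms $c_j\colon\sF_j(B)\to W_{k+3}$ with
\[
c_0=0,\qquad c_jt=c_{j-1}+\delta_j,\qquad c_j\kappa_{j+1}=0.
\]
Given $c_{j-1}$, the sum $c_{j-1}+\delta_j$ is a null morphism in stage $k+2$ that annihilates $\kappa_j$. So Lemma~\ref{onestep}, applied to the zero morphism $\sF_j(B)\to Z$, yields $c_j$.

Then $w_j=a''_j-c_jg$ is a lift on $\sF_j(A'')$ in stage $k+3$, and in this stage
\[
w_jt=a''_{j-1}+\delta_jg-(c_{j-1}+\delta_j)g=w_{j-1}.
\]
Thus the $w_j$ form a family of shift $e+3$, which proves (2).
\end{proof}

\begin{theorem}\label{general}
Let $\sF\colon\cat S\times\cat T\to\cat U$ be a biexact functor. If $m=\level^X_{\cat S}(Y)$ and $n=\level^{X'}_{\cat T}(Y')$ are finite and positive, then
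\[
\level_{\cat U}^{\sF(X,X')}(\sF(Y,Y'))\leq m+n-1+\max\left\{0,\left\lfloor\frac{\min(m,n)-3}{2}\right\rfloor\right\}.
\]
\end{theorem}
\begin{proof}
After interchanging the variables we may assume $m\leq n$. Choose an $X$-tower $Y_\bullet$ and an $X'$-tower $Y'_\bullet$ such that $Y$ is a retract of $Y_m$ and $Y'$ is a retract of $Y'_n$. Then $\sF(Y,Y')$ is a retract of $\sF_n(Y_m)$.

By Lemma~\ref{base}, $Y_1$ is $0$-liftable and $Y_2$ is $1$-liftable. This settles the case $m\leq2$. By Proposition~\ref{twostep}(2) and induction, $Y_i$ is $\lfloor3(i-1)/2\rfloor$-liftable for all $i\geq1$. For $m\geq3$ we apply Proposition~\ref{twostep}(1) to $Y_{m-2}\to Y_{m-1}\to Y_m$ and obtain
\[
\level(\sF_n(Y_m))\leq n+\left\lfloor\frac{3(m-3)}{2}\right\rfloor+2=m+n-1+\left\lfloor\frac{m-3}{2}\right\rfloor.\qedhere
\]
\end{proof}

\begin{remark}
The error term comes entirely from Step~3 of Proposition~\ref{twostep}, where one stage is spent on making the lifts compatible. The first two layers of $Y$ and the last two need no such correction. This is why there is no error for $m\leq4$.
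\end{remark}

\subsection{Partial Verdier structures}
We next give a condition under which the error term can be dropped for all $m$ and $n$.

\begin{definition}\label{def:partial}
A biexact functor $\sF$ \emph{admits a partial Verdier structure} if the following holds for all exact triangles
\[
M_1\xrightarrow{f}M_2\xrightarrow{g}M_3\xrightarrow{h}\Sigma M_1\quad\text{and}\quad N_1\xrightarrow{f'}N_2\xrightarrow{g'}N_3\xrightarrow{h'}\Sigma N_1
\]
in $\cat S$ and $\cat T$. There is a morphism of exact triangles
\[
\begin{tikzcd}
\sF(M_1,N_1)\ar[r]\ar[d,"{\sF(M_1,f')}"']&\sF(M_2,N_1)\ar[r]\ar[d,"y"]&\sF(M_3,N_1)\ar[r]\ar[d,equal]&\Sigma\sF(M_1,N_1)\ar[d]\\
\sF(M_1,N_2)\ar[r,"x"]&P\ar[r]&\sF(M_3,N_1)\ar[r]&\Sigma\sF(M_1,N_2)
\end{tikzcd}
\]
whose top row is the image of the first triangle, and there is a morphism $z\colon P\to\sF(M_2,N_2)$ with
\[
zx=\sF(f,N_2),\qquad zy=\sF(M_2,f'),\qquad\cone(z)\in\thick^1(\sF(M_3,N_3)).
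\]
\end{definition}

Every Verdier structure supplies these data. In the notation of \cite[3.2]{LS}, take $P=W$ and $(x,y,z)=(j,j',i)$, and use the first two exact triangles together with the commutativity of (I) and (ii)--(iv). The converse fails by Example~\ref{ex:twist}.

\begin{theorem}\label{partial}
In the situation of Theorem~\ref{general}, suppose that $\sF$ admits a partial Verdier structure. Then
\[
\level_{\cat U}^{\sF(X,X')}(\sF(Y,Y'))\leq m+n-1.
\]
\end{theorem}
\begin{proof}
Choose towers $Y_\bullet$ and $Y'_\bullet$ as before and set $Z_{i,j}=\sF(Y_i,Y'_j)$. We show $\level(Z_{m,n})\leq m+n-1$ for $m,n\geq1$ by induction on $m+n$. Start with the zero tower over $Z=Z_{m,n}$. For $1\leq i\leq m$ and $1\leq j\leq n$ we construct a lift $w_{i,j}$ of $Z_{i,j}\to Z$ in stage $i+j-1$ that extends $w_{i-1,j}$ and $w_{i,j-1}$. Here $w_{0,j}=0$ and $w_{i,0}=0$.

Suppose $w_{i-1,j}$ and $w_{i,j-1}$ have been constructed. In stage $i+j-2$ they agree on $Z_{i-1,j-1}$, which has level at most $i+j-2$ by induction. Apply Definition~\ref{def:partial} to the triangles on $Y_{i-1}\to Y_i$ and $Y'_{j-1}\to Y'_j$. By Lemma~\ref{glue}, the two lifts extend to a lift of $P\to Z_{i,j}\to Z$ in stage $i+j-2$. The cone of $P\to Z_{i,j}$ is a cell, so Lemma~\ref{extend}(3) yields $w_{i,j}$. Finally, $w_{m,n}$ is a lift of $\id_Z$ in stage $m+n-1$.
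\end{proof}

\section{Natural transformations and Koszul objects}

The cones of a natural transformation need not be functorial, so the previous section does not apply to them. Lemma~\ref{family} does.

\begin{theorem}\label{natural}
Let $\sE,\sE'\colon\cat S\to\cat U$ be exact functors and let $\alpha\colon\sE\to\sE'$ be a natural transformation. Then for all $X,Y\in\cat S$,
\[
\level_{\cat U}^{\sE(X)\oplus\sE'(X)}(\cone(\alpha(Y)))\leq\level_{\cat S}^X(Y)+1.
\]
\end{theorem}
\begin{proof}
We may assume that $n=\level^X_{\cat S}(Y)$ is finite. Choose an $X$-tower $Y_\bullet$, constant from $Y_n$ on, with $Y_n\cong Y\oplus\tilde Y$. By naturality, $\alpha(Y_n)$ is isomorphic to $\alpha(Y)\oplus\alpha(\tilde Y)$. So it suffices to bound the level of the object $Z$ in an exact triangle
\[
\sE(Y_n)\xrightarrow{\alpha(Y_n)}\sE'(Y_n)\xrightarrow{q}Z\to\Sigma\sE(Y_n).
\]
Set $G=\sE(X)\oplus\sE'(X)$. Then $\sE(Y_\bullet)$ is a tower, and $W=\sE'(Y_\bullet)$ is a tower over $Z$ by means of $q$. The morphisms $\alpha(Y_j)\colon\sE(Y_j)\to W_j$ are null and form a family of shift $0$. By Lemma~\ref{family}, $\alpha(Y_n)$ is zero in stage $n+1$.

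The identity $\sE'(Y_n)\to W_n$ is a lift of $q$, and $\level(\Sigma\sE(Y_n))\leq n$. By Lemma~\ref{extend}(1), this lift extends to a lift of $\id_Z$ in stage $n+1$.
\end{proof}

\begin{discussion}
A homogeneous element $\alpha$ of the graded center of $\cat T$ is a natural transformation $\id\to\Sigma^{|\alpha|}$ that commutes with $\Sigma$ up to the sign $(-1)^{|\alpha|}$. The \emph{Koszul object} $\kos Y\alpha$ is the cone of $\alpha(Y)$. For a sequence one iterates this construction, so that
\[
\kos Y{(\alpha_1,\dots,\alpha_c)}=\kos{(\kos Y{(\alpha_1,\dots,\alpha_{c-1})})}{\alpha_c}.
\]
\end{discussion}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Theorem~\ref{natural} with $\sE=\id$ and $\sE'=\Sigma^{|\alpha|}$. Since $\thick^1(X\oplus\Sigma^{|\alpha|}X)=\thick^1(X)$, we get $\level^X_{\cat T}(\kos Y\alpha)\leq\level^X_{\cat T}(Y)+1$ for every $Y$. Now induct on $c$.
\end{proof}

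Let a graded-commutative ring $R$ act on $\cat T$ through the graded center. Following Kekkou, Letz and Stephan \cite{KLS}, a sequence $x_1,\dots,x_c$ in $R$ is \emph{$(X,X)$-regular} if it is weakly regular on the graded endomorphism ring of $X$ and the canonical morphism $\Sigma^{-c}\kos X{(x_1,\dots,x_c)}\to X$ is nonzero. They prove that in this case every nonzero object of the thick subcategory generated by $\kos X{(x_1,\dots,x_c)}$ has $X$-level at least $c+1$ \cite[Theorem~B]{KLS}. Together with Theorem~\ref{thmB} this determines the level.

\begin{corollary}\label{regular}
Let $\cat T$ be any $R$-linear triangulated category and let $x_1,\dots,x_c$ be an $(X,X)$-regular sequence. Then $\level^X_{\cat T}(\kos X{(x_1,\dots,x_c)})=c+1$.\qed
\end{corollary}

\section{Examples}

\begin{example}\label{ex:sharp}
Let $R=k[x_1,\dots,x_{m-1},y_1,\dots,y_{n-1}]$ for a field $k$. Let $Y$ and $Y'$ be the quotients of $R$ by the $x_i$ and by the $y_j$, respectively. The $R$-level of a finitely generated module is its projective dimension plus one; see \cite{Ch}. So $Y$, $Y'$ and $Y\otimes^{\mathbf L}_RY'\simeq k$ have levels $m$, $n$ and $m+n-1$. Thus $m+n-1$ cannot be lowered for any $m$ and $n$.
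\end{example}

\begin{example}
The graded center of $\Db(\operatorname{mod}k[x]/(x^2))$ contains pairs of elements whose Koszul object depends on their order \cite[Example~4.7]{LS}. By \cite[4.6]{LS}, such a pair is not induced by an action of a monoidal triangulated category. Theorem~\ref{thmB} applies to it nonetheless. It also applies to sequences of integers acting on any triangulated category, including those without a model.
\end{example}

The last example separates the hypotheses discussed above. It serves no other purpose, as its target has only levels $0$ and $1$ with respect to a nonzero object.

\begin{example}\label{ex:twist}
Let $k$ be a field with more than two elements, and let $\cat D$ be the bounded derived category of finite dimensional representations of the quiver $A_2$ over $k$. Consider
\[
\sF=\RHom\colon\cat D^{\mathrm{op}}\times\cat D\to\Db(\operatorname{mod}k).
\]
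For $\lambda\in k^\times$, let $\sF^\lambda$ be the same functor with $\theta$ replaced by $\lambda\theta$. A triangle in $\Db(\operatorname{mod}k)$ is exact if and only if its homology sequence is exact. Hence $\sF^\lambda$ is biexact.

\emph{Every $\sF^\lambda$ admits a partial Verdier structure.} We use the notation of Definition~\ref{def:partial}. If $\sF(M_3,N_3)\neq0$, then the condition on $\cone(z)$ is vacuous. In this case the morphism of triangles exists by the axioms, and $z$ exists by Lemma~\ref{weakpushout}(1). If $\sF(M_3,N_3)=0$, then $\sF(M_3,f')$ is invertible, and we take $P=\sF(M_2,N_2)$ and $z=\id$.

\emph{At most one $\sF^\lambda$ admits a Verdier structure.} Let $0\to S_1\to I\to S_2\to0$ be the nonsplit extension of the simple representations. It gives exact triangles with
\[
(M_1,M_2,M_3)=(S_2,I,S_1)\quad\text{and}\quad(N_1,N_2,N_3)=(\Sigma^{-1}S_2,S_1,I)
\]
in $\cat D^{\mathrm{op}}$ and $\cat D$. The objects $\sF(M_3,N_1)$, $\sF(M_2,N_2)$ and $\sF(M_1,N_3)$ are zero. So in each row and column of the resulting $3\times3$ diagram, the morphism between the other two objects is an isomorphism of nonzero objects.

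A Verdier structure on $\sF^\lambda$ provides morphisms $j$, $j'$ and $p$ satisfying the relations (I), (IV) and (V) of \cite[3.2]{LS}:
\begin{align*}
j\,\sF(M_1,f')&=j'\,\sF(f,N_1),\\
p\,\sF(M_3,g')&=(\Sigma j)\,\lambda\theta\,\sF(h,N_2),\\
p\,\sF(g,N_3)&=(\Sigma j')\,\zeta\,\sF(M_2,h').
\end{align*}
The morphism $p$ is invertible because $\sF(M_2,N_2)=0$. Eliminating $j$, $j'$ and $p$ gives
\[
\sF(M_3,g')\,(\theta\sF(h,N_2))^{-1}\,\Sigma\sF(M_1,f')=\lambda\,\sF(g,N_3)\,(\zeta\sF(M_2,h'))^{-1}\,\Sigma\sF(f,N_1).
\]
Both sides are nonzero, so this equation holds for at most one $\lambda$.
\end{example}

\end{document}
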